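\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Hawking-Page transitions and the extremal reference geometry in dilatonic Einstein-Gauss-Bonnet theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically the Hawking-Page transitions of spherical and hyperbolic anti--de Sitter black holes in four-dimensional dilatonic Einstein-Gauss-Bonnet theory, which were previously studied numerically. The dilaton multiplies the cosmological constant by $e^{\lambda\Phi}$ and the Gauss-Bonnet term by $e^{-\gamma\Phi}$. For arbitrary couplings we obtain the renormalized Euclidean action, an exact law for the coupling dependence of the free energy, and the entropy of an extremal horizon. For any ratio $\lambda/\gamma$ and sufficiently small $\eps=\lambda^2/8\pi G$ we prove that the hairy black holes exist, with full backreaction. The spherical transition is present for $\lambda/\gamma<1/9-0.96\,\eps+O(\eps^2)$. In the hyperbolic case, the extremal black hole used so far as the reference geometry does not solve the field equations. We show that at small $\eps$ an extremal solution of bounded curvature exists if and only if $\lambda>\gamma$, and that there is then exactly one transition. The threshold $\lambda/\gamma=1/3$ suggested by the theory without a dilaton is thus replaced by $\lambda/\gamma=1$, however weakly the dilaton couples.
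\end{abstract}

\section{INTRODUCTION}

In four dimensions a Gauss-Bonnet (GB) term with a constant coefficient does not enter the field equations. It does add to the entropy of a black hole a constant proportional to the Euler number of the horizon \cite{jm,wald}. This constant matters whenever geometries of different topology compete in the Euclidean path integral \cite{gh}.

The standard example is the Hawking-Page (HP) transition between thermal anti--de Sitter (AdS) space and a spherical black hole \cite{hp}. For a hyperbolic horizon the reference geometry is instead the extremal black hole, which admits any period of Euclidean time and has no entropy term in its action \cite{hhr}. Einstein theory has no transition in that case \cite{vanzo,birm}.

Khimphun, Lee, and Lee \cite{kll} showed that Einstein-Gauss-Bonnet (EGB) theory behaves differently. Let $a=8\kappa\alpha/L^2$, where $\alpha$ is the GB coefficient, $\kappa=8\pi G$, and $L$ is the AdS radius. Their spherical free energy vanishes at both a large and a small black hole when $0<a<1/9$, and their hyperbolic free energy gives a transition when $a>1/3$. Li\v{s}ka and Kubiz\v{n}\'ak \cite{lk} recently reexamined the EGB phase diagram and described a zeroth-order transition in it.

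Less is known for dilatonic EGB (DEGB) theory, whose AdS black holes were constructed numerically in Refs.~\cite{got,ot}. No Euclidean action or counterterm for them was available in Ref.~\cite{kll}. The free energy was computed there for a few couplings, and the reference geometry was taken over from EGB theory, in the expectation that a hairy reference would make no qualitative difference. Recent work on phase transitions with a scalar GB coupling has concentrated on scalarization \cite{herdeiro,zou}. Analytic small-coupling expansions and the first law are known for asymptotically flat black holes \cite{ms,jb}, and charged extremal solutions have been studied in related models \cite{cgo,abd}.

In this paper we treat the DEGB problem analytically. It depends only on $a=\lambda/\gamma$ and $\eps=\lambda^2/\kappa$, where $\lambda$ and $\gamma$ are the two dilaton exponents. For small $\eps$ we prove that both spherical zeros of the free energy persist, and we find the curve on which they merge. Our main result concerns the hyperbolic black holes. A true extremal reference of bounded curvature exists at small $\eps$ only for $a>1$, and in that range there is exactly one HP transition. For $1/3<a\le1$ the dilaton removes the reference geometry, so the EGB result is not recovered as $\eps\to0$. An exact formula for the extremal entropy shows that $a>1$ is necessary at every $\eps$ for a transition between a locally stable branch and its extremal limit.

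The paper is arranged as follows. In Sec.~\ref{sec2} we reduce the field equations to a dynamical system and construct the solutions. In Sec.~\ref{sec3} we derive their thermodynamics and locate the transitions. Section~\ref{sec4} collects the results and their limitations.

\section{ASYMPTOTICALLY ADS BLACK HOLE SOLUTIONS}\label{sec2}

We first give the equations and boundary conditions for arbitrary couplings, and then construct the solutions for small $\eps$.

\subsection{The model}

The bulk action is that of Ref.~\cite{kll},
\begin{equation}
I=\int d^4x\sqrt{-g}\left[\frac{R+2\Lambda e^{\lambda\Phi}}{2\kappa}-\frac12(\nabla\Phi)^2+\alpha e^{-\gamma\Phi}R^2_{\rm GB}\right],
\end{equation}
with $\alpha,\Lambda,\gamma,\lambda>0$. AdS space of radius $L$ has $R^2_{\rm GB}=24/L^4$. It is a solution with constant dilaton $\Phi_\infty$ when \cite{got,ot}
\begin{equation}
\Lambda e^{\lambda\Phi_\infty}=\frac{3}{L^2},\qquad 8\kappa\alpha e^{-\gamma\Phi_\infty}=\frac{\lambda}{\gamma}L^2 .
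\end{equation}
These equations fix $L$ and $\Phi_\infty$ if $\lambda\ne\gamma$, and require $8\kappa\alpha\Lambda=3$ if $\lambda=\gamma$. The second shows that $\lambda/\gamma$ is the asymptotic value of the EGB parameter $a$. We set $L=1$ and define
\begin{equation}
\vp=-\lambda(\Phi-\Phi_\infty),\quad a=\frac1b=\frac\lambda\gamma,\quad \eps=\frac{\lambda^2}{\kappa},\quad U=e^{-\vp},\quad f=ae^{b\vp}.
\end{equation}
The Lagrangian is then $[R-\eps^{-1}(\nabla\vp)^2+6U+\frac14fR^2_{\rm GB}]/2\kappa$.

The area radius will not always be monotonic, so we use proper distance as the radial coordinate,
\begin{equation}
ds^2=-A(\rho)^2dt^2+d\rho^2+r(\rho)^2d\Sigma_k^2,\qquad \vp=\vp(\rho).
\end{equation}
Here $\Sigma_k$ is a closed surface of curvature $k=\pm1$ and area $\Omega$. Masses, entropies, and actions are given in units of $\Omega/4\pi G$. With a dot for $d/d\rho$, let
\begin{equation}
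h=\frac{\dot A}{A},\quad H=\frac{\dot r}{r},\quad q=\frac{k}{r^2},\quad v=\frac{\dot\vp}{\eps},\quad
P=\frac{\ddot r}{r},\quad Q=\frac{\ddot A}{A},\quad K=H^2-q .
\end{equation}
The sectional curvatures are $-P$, $-Q$, $-K$, and $-hH$. Hence $R=-2(Q+2P+2hH+K)$ and $R^2_{\rm GB}=8(QK+2hHP)$. The Lagrangian multiplied by $\kappa Ar^2$ equals $\mathcal L-\dot\Theta$, where
\begin{align}
\mathcal L&=Ar^2\left[q+H^2+2hH-\frac{\dot\vp^2}{2\eps}+3U-\dot f hK\right],\label{L}\\
\Theta&=Ar^2\,[\,h+2H-fhK\,].\label{Theta}
\end{align}
Variation of $A$, $r$, and $\vp$ gives
\begin{align}
2(1-H\dot f)P+(1-\ddot f)K&=3U-\tfrac12\eps v^2,\label{e1}\\
(1-H\dot f)Q+(1-h\dot f)P+(1-\ddot f)hH&=3U-\tfrac12\eps v^2,\label{e2}\\
\dot v+(h+2H)v&=3U-e^{b\vp}(QK+2hHP),\label{e3}
\end{align}
in which $\dot f=\eps e^{b\vp}v$ and $\ddot f=\eps e^{b\vp}(\dot v+\eps bv^2)$. The remaining Einstein equation is the constraint
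\begin{equation}
2(1-H\dot f)hH+(1-h\dot f)K=3U+\tfrac12\eps v^2 .\label{con}
\end{equation}
It states that the conserved energy of $\mathcal L$ vanishes, so it is preserved by Eqs.~(\ref{e1})--(\ref{e3}).

At infinity we keep only the faster decaying mode of the dilaton, as in Ref.~\cite{ot}. We require
\begin{equation}
q,\ H-1,\ h-1,\ \vp,\ v=O(e^{-s\rho})\quad\text{for some }s>\tfrac32 ,\label{fall}
\end{equation}
and normalize the time by $A/r\to1$.

A nonextremal horizon is placed at $\rho=0$, with $A$ odd and $r,\vp$ even in $\rho$. Its temperature and Wald entropy are
\begin{equation}
T=\frac{\dot A(0)}{2\pi},\qquad S=\pi(r_h^2+kf_h).\label{TS}
\end{equation}

By an extremal black hole we mean a solution on $-\infty<\rho<\infty$ that obeys (\ref{fall}) and has an AdS$_2$ throat. That is, as $\rho\to-\infty$, the functions $r,h,\vp$ tend to finite limits $r_e>0$, $h_e>0$, $\vp_e$, while $H,v,\dot H,\dot h,\dot v\to0$. In this limit Eqs.~(\ref{e1})--(\ref{e3}) become the attractor equations \cite{sen}
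\[
-q=h^2=3U,\qquad 3Ue^{b\vp}=1 .
\]
They have no solution for $k=1$ or for $a=1$. Otherwise
\begin{equation}
\vp_e=\frac{\ln3}{1-b},\qquad r_e^2=3^{1/(a-1)},\qquad S_e=\pi(1-a)\,3^{1/(a-1)} .\label{att}
\end{equation}
These values are exact and independent of $\eps$. The Wald entropy $S_e$ changes sign at $a=1$, whereas its EGB counterpart $\pi(\frac13-a)$ changes sign at $a=1/3$.

\subsection{Construction of the solutions}\label{sec22}

From here on, ``small $\eps$'' means $0<\eps<\eps_0$, where $\eps_0$ depends on $a$ and on the ranges of horizon data named in the statement.

Equation (\ref{con}) determines $q$. Equations (\ref{e1})--(\ref{e3}) are linear in $(P,Q,\dot v)$, with a matrix that is triangular and invertible at $\eps=0$. Since $\dot H=P-H^2$, $\dot h=Q-h^2$, and $\dot\vp=\eps v$, we obtain an autonomous system for $(H,h,\vp,v)$. On any compact set it is analytic in the variables and parameters for small $|\eps|$. At $\eps=0$ it reads
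\begin{equation}
\begin{gathered}
\dot H=H(h-H),\qquad \dot h=3U-2hH-h^2,\qquad \dot\vp=0,\\
\dot v=-(h+2H)v+3U-e^{b\vp}\left[(3U-2hH)^2+2h^2H^2\right].
\end{gathered}\label{zero}
\end{equation}
The solutions with $H\neq0$ are the Einstein metrics
\begin{equation}
A^2\propto\dot r^2=k+Ur^2-\frac{\mu}{r},\label{ein}
\end{equation}
on which $v$ obeys a linear equation. The system (\ref{zero}) has two curves of equilibria with $h>0$, labeled by $\vp$:
\begin{align}
\mathcal A:&\quad H=h=\sqrt U,\qquad\quad\ \ v=h\,(1-e^{(b-1)\vp}),\\
\mathcal N:&\quad H=0,\ \ h=\sqrt{3U},\quad v=h\,(1-3e^{(b-1)\vp}).
\end{align}
The eigenvalues transverse to $\mathcal A$ are $-2h,-3h,-3h$. Those transverse to $\mathcal N$ are $h,-2h,-h$. The point $p_\infty\in\mathcal A$ with $\vp=0$ and the point $p_e\in\mathcal N$ with $\vp=\vp_e$ are equilibria for every $\eps$.

We use the stable manifold theorem in the following form \cite{cl}. Suppose that an analytic vector field with parameters has an equilibrium with no eigenvalue of real part $-s<0$. Then the orbits that approach it as $O(e^{-s\rho})$ form locally an analytic manifold, tangent to the eigenspaces with real part below $-s$. These orbits depend analytically on their initial points and on the parameters in the norm $\sup_\rho e^{s\rho}|\cdot|$.

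At $p_\infty$ one eigenvalue is $O(\eps)$ and the others are close to $-2$ and $-3$. Near $p_\infty$ the boundary condition (\ref{fall}) is therefore a single analytic equation,
\begin{equation}
\vp=w(H,h,v;\eps),\qquad w(H,h,v;0)=0 .\label{graph}
\end{equation}
The function $w$ vanishes at $\eps=0$ because $\vp$ is then conserved.

Near a nonextremal horizon we put $z=\rho^2$ and
\[
h=\rho^{-1}+\rho\theta,\quad H=\rho\eta,\quad v=\rho u,\quad \vp=\vp_h+z\omega,\quad q=q_h+z\zeta .
\]
All coefficients of Eqs.~(\ref{e1})--(\ref{con}) are analytic in these variables. We now solve the constraint for $\eta$, which is possible because it reduces to $2\eta=3U+q_h$ at $z=\eps=0$. The other equations become
\begin{equation}
\begin{gathered}
\rho\dot\theta=Q-3\theta-z\theta^2,\qquad \rho\dot u=\dot v-u,\qquad \rho\dot\omega=\eps u-2\omega,\\
\rho\dot\zeta=-2\eta q-2\zeta,\qquad \rho\dot z=2z .
\end{gathered}
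\end{equation}
At $z=\eps=0$ we have $Q=-q_h$ and $\dot v=-u+{\rm const}$. In the time $\ln\rho$ this system thus has an equilibrium with eigenvalues $-3,-2,-2,-2,2$, which persists for small $\eps$. Its unstable manifold is an analytic graph over $z$. This gives a regular horizon for each $(q_h,\vp_h)$ in a compact set, analytic in these data and in $(a,\eps)$.

\subsubsection{Spherical solutions with $k=1$}

Let $q_h$ range over a compact interval $[0,r_0^{-2}]$, where $r_0>0$ is arbitrary. The end point $q_h=0$ is the limit of large radius. At $\eps=\vp_h=0$ the orbit leaving the horizon is the black hole (\ref{ein}), and it tends to $p_\infty$. At a fixed large $\rho_1$, all orbits with small $\eps$ and $\vp_h$ therefore lie in the domain of Eq.~(\ref{graph}).

Imposed at $\rho_1$, Eq.~(\ref{graph}) is an analytic equation for $\vp_h$. At $\eps=0$ it is simply $\vp_h=0$, so the implicit function theorem applies.

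\emph{For small $\eps$ there is a black hole of every radius $r_h\ge r_0$. It is the only one with small $\vp_h$, and it is analytic in $(q_h,a,\eps)$.} In particular, its expansion in $\eps$ converges.

\subsubsection{Hyperbolic solutions with $k=-1$}\label{hyp}

The same argument applies when $q_h$ lies in a compact subset of $(-3,0]$, that is, when $T$ is bounded away from zero. At lower temperatures the orbit spends a long time near $\mathcal N$, and the slow drift of $\vp$ accumulates.

We control this drift with Fenichel's normal form \cite{fen,jones}. It applies near any compact arc of equilibria whose transverse eigenvalues have nonzero real parts. We choose an arc of $\mathcal N$ that contains $\vp=0$ and, if $a\ne1$, $\vp_e$ in its interior, and we use $\xi=\ln A$ as time. In a fixed neighborhood of the arc there are coordinates $(X,Y,\sigma)\in\mathbb R^2\times\mathbb R\times\mathbb R$, of any prescribed finite smoothness jointly with $\eps$, in which
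\begin{equation}
\frac{dX}{d\xi}=\mathsf AX,\qquad \frac{dY}{d\xi}=\mathsf BY,\qquad \frac{d\sigma}{d\xi}=\eps\,[\,g(\sigma,\eps)+Y\,\mathsf E\cdot X\,].\label{nf}
\end{equation}
Here $\mathsf A,\mathsf B,\mathsf E$ are functions of all the variables. The matrix $\mathsf A$ has eigenvalues near $-1$ and $-2$, and $\mathsf B$ is near $1$. At $\eps=0$ we have $\sigma=\vp$, the coordinate $Y$ is a positive multiple of $H$, and
\begin{equation}
g(\sigma,0)=\frac vh\Big|_{\mathcal N}=1-3e^{(b-1)\sigma}.\label{g}
\end{equation}
For $a\ne1$ the function $g$ has a single zero $\sigma_e$, where its slope is $1-b+O(\eps)$. The only equilibrium of (\ref{nf}) is $(0,0,\sigma_e)$, so this point is $p_e$.

Fix a small $Y_1>0$. At $\eps=0$ the orbits through the section $Y=Y_1$ with small $X$ are Einstein metrics that run to $\mathcal A$ at constant $\vp$. We pull Eq.~(\ref{graph}) back along the flow and use the implicit function theorem. For small $\sigma$, the AdS boundary condition becomes the exit condition
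\begin{equation}
\sigma=\sigma_*(X,\eps)\quad\text{at }Y=Y_1,\qquad \sigma_*(X,0)=0 .\label{exit}
\end{equation}

First let $a>1$, so that $\sigma_e>0$. The orbit through $(0,Y_1,\sigma_*(0,\eps))$ obeys (\ref{fall}). Followed backward, it keeps $X=0$, and $Y$ decays. Since $g<0$ below $\sigma_e$, the coordinate $\sigma$ increases to $\sigma_e$. The orbit is therefore an extremal black hole. It stays in a compact set independent of $\eps$, so its curvature is uniformly bounded.

Next let $a<1$. Now $\sigma_e<0$ and $g$ has negative slope there. By (\ref{nf}), only two nonconstant orbits tend to $p_e$ as $\xi\to-\infty$. They have $X=0$, $\sigma=\sigma_e$, and either sign of $Y$. As $\eps\to0$ they converge, on finite intervals, to the exterior and the interior of the extremal Einstein metric with $\vp=\vp_e$.

Along the interior orbit, the limiting curvature $K=U-\mu/r^3$ diverges as $r\to0$. This orbit thus violates any given curvature bound once $\eps$ is small.

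The exterior orbit reaches a neighborhood of $\mathcal A$ with $\vp$ close to $\vp_e<0$. The normal form near $\mathcal A$ has no unstable coordinate, so its slow coordinate obeys a closed equation
\[
\dot\sigma=\eps\tilde g(\sigma,\eps),\qquad \tilde g(\sigma,0)=e^{-\sigma/2}(1-e^{(b-1)\sigma}).
\]
The only zero of $\tilde g$ corresponds to $p_\infty$. The orbit starts a finite distance from this zero and approaches it no faster than $e^{-C\eps\rho}$, with $C$ independent of $\eps$. This violates (\ref{fall}).

The case $a=1$ was excluded by the attractor equations. We have proved the following.

\emph{For $\lambda>\gamma$ and small $\eps$ there is an extremal black hole, with curvature bounded uniformly in $\eps$. For $\lambda\le\gamma$ and any prescribed bound on the curvature, there is none for small $\eps$.}

The solution for $\lambda>\gamma$ has $r_e^2>1$, while $r^2$ is close to $1/3$ where it leaves the throat. It has a neck outside the horizon, and the area coordinate of Refs.~\cite{kll,ot} cannot cover it.

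We finally construct the black holes of very low temperature. Let $h_0=\sqrt{3U(\vp_h)}$. At $\eps=0$ the regular horizon with $q_h=-h_0^2$ gives
\[
H=0,\qquad h=h_0\coth h_0\rho,\qquad \frac{\partial H}{\partial q_h}=\frac{\sinh h_0\rho}{2h_0},
\]
and this orbit tends to $\mathcal N$. At a fixed large $\rho_0$ the map $(q_h,\vp_h)\mapsto(Y,\sigma)$ is thus invertible near these horizon data, also for small $\eps$. Regularity of the horizon becomes an entry condition
\begin{equation}
X=X_*(Y,\sigma,\eps)\quad\text{at }\rho=\rho_0,\label{entry}
\end{equation}
where $X_*$ is small and is defined for small $|Y|$.

We join (\ref{entry}) to (\ref{exit}) with Deng's lemma \cite{deng,sch}, which states the following for (\ref{nf}). Let $\bar\sigma$ solve $d\bar\sigma/d\xi=\eps g$ with $\bar\sigma(0)=\sigma_1$, and suppose that it stays inside the arc on $[-\tau,0]$. For small $X_0$ and $Y_1$ there is a solution with $X(-\tau)=X_0$, $Y(0)=Y_1$, and $\sigma(0)=\sigma_1$, depending smoothly on these data. It satisfies
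\begin{equation}
X(0),\quad Y(-\tau),\quad \sigma(-\tau)-\bar\sigma(-\tau)=O(e^{-c_0\tau}),\label{deng}
\end{equation}
and so do the first derivatives with respect to $(\tau,X_0,\sigma_1)$. The constants, including $c_0>0$, are uniform in small $\eps$.

Take $\tau\ge\tau_0$ with $\tau_0$ large. By (\ref{deng}), the exit condition is a contraction for $\sigma_1$, and its solution has derivatives $O(e^{-c_0\tau})$ with respect to $X_0$ and $\tau$. Since $|\partial\bar\sigma(-\tau)/\partial\sigma_1|\le e^{C\eps\tau}$, the entry condition is then a contraction for $X_0$. We obtain one black hole for each $\tau$.

The function $A$ grows by $e^\tau$ between entry and exit. At entry it is $T$ times a smooth positive function of the horizon data. At exit it is fixed by the normalization at infinity as a smooth positive function of $X(0)$. The entry and exit points have $\tau$ derivatives $O(\eps+e^{-c_0\tau/2})$. Hence
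\begin{equation}
\ln T=-\tau+O(1),\qquad \frac{d\ln T}{d\tau}=-1+O(\eps+e^{-c_0\tau/2})<0 .\label{Ttau}
\end{equation}
For bounded $\tau$ and $\eps\to0$, these solutions have $\vp_h\to0$ and a limiting $q_h>-3$. By local uniqueness they coincide there with the solutions already found.

\emph{For $\lambda>\gamma$ every $\tau\ge\tau_0$ is allowed, and the branch tends to the extremal black hole as $T\to0$. For $\lambda\le\gamma$ it extends as long as $\bar\sigma$ stays in the chosen arc, which may be arbitrarily long.}

\section{PHASE TRANSITION}\label{sec3}

We now compare Euclidean actions at fixed temperature. The action and the first law can be obtained for arbitrary couplings without knowing the solutions explicitly.

\subsection{Thermodynamic properties}

The Gibbons-Hawking term and its GB analogue \cite{gh,myers} cancel the contribution of $\Theta$ at the cutoff $\rho_c$. As the counterterm we take that of Ref.~\cite{bk}, with the AdS radius replaced by its local value $\ell=U^{-1/2}$:
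\begin{equation}
I_{\rm ct}=\frac1\kappa\oint d^3x\sqrt{g_{(3)}}\left(\frac2\ell+\frac\ell2R_{(3)}\right)=\frac\beta2AW,\qquad W=2r^2U^{1/2}+kU^{-1/2}.
\end{equation}
Here $\beta$ is the period of Euclidean time. The total action is
\begin{equation}
I_E=\beta\,\mathcal M(\rho_c)-\frac\beta2\,\Theta_{\rm in},\qquad
\mathcal M(\rho_c)=\frac12AW\Big|_{\rho_c}-\frac12\int^{\rho_c}\mathcal L\,d\rho ,\label{IE}
\end{equation}
where the integral starts at the inner end of the geometry and $\Theta_{\rm in}$ is evaluated there.

The momenta of $\mathcal L$ are
\[
p_A=r^2(2H-\dot fK),\quad p_r=2Ar(H+h-\dot fhH),\quad p_\vp=-Ar^2(v+e^{b\vp}hK).
\]
Because $\mathcal L$ is homogeneous of degree one in $A$, it equals $d(Ap_A)/d\rho$ on a solution. The product $Ap_A$ vanishes at the inner end, so $\mathcal M=\frac12A(W-p_A)$.

Let $O_n$ denote terms of order at least $n$ in the quantities listed in (\ref{fall}), and put
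\[
Z=q-\vp-2(H-1)+\dot\vp .
\]
The constraint gives $2(h-H)=3Z-2q+O_2$. The equation for $A$ is $\dot p_A=r^2(q+H^2+3U-\frac12\eps v^2)$. Expanding, we find
\begin{equation}
\begin{aligned}
W-p_A&=r^2(Z+O_2), & \dot W-\dot p_A&=-r^2(Z+O_2),\\
r(A\,\partial_rW-p_r)&=-Ar^2(Z+O_2),\qquad & A\,\partial_\vp W-p_\vp&=Ar^2O_1 .
\end{aligned}\label{lin}
\end{equation}
The first line implies $\dot{\mathcal M}=Ar^2O_2=O(e^{(3-2s)\rho})$. Thus $\mathcal M$ has a finite limit $M$, and $Z=2M/r^3+o(r^{-3})$. Integrating the constraint then gives $A^2=r^2+k-2M/r+o(1/r)$, so $M$ is the mass used in Refs.~\cite{kll,ot}.

At a nonextremal horizon, Eqs.~(\ref{Theta}) and (\ref{TS}) give $\beta\Theta_{\rm in}/2=S$. At a regular center or in an infinite throat, $\Theta_{\rm in}=0$. The free energy $F=I_E/\beta$ is therefore
\begin{equation}
F=M-TS,\qquad F_{\rm AdS}=0,\qquad F_e=M_e
\end{equation}
for a black hole, thermal AdS space, and an extremal black hole of mass $M_e$, respectively.

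Now vary the solution and $\eps$ at fixed $a$. We consider differentiable families for which (\ref{fall}) holds locally uniformly, together with its parameter derivatives. The families of Sec.~\ref{sec22} have this property. From (\ref{IE}),
\begin{align*}
2\,\delta\mathcal M={}&\big[(W-p_A)\delta A+(A\,\partial_rW-p_r)\delta r+(A\,\partial_\vp W-p_\vp)\delta\vp\big]_{\rho_c}\\
&+\big[p_A\delta A+p_r\delta r+p_\vp\delta\vp\big]_{\rm in}-\frac{\delta\eps}{2}\int^{\rho_c}Ar^2v^2d\rho .
\end{align*}
By (\ref{lin}), the first bracket is $2\mathcal M\,\delta\ln(A/r)+O(e^{(3-2s)\rho_c})$, which tends to zero. At a nonextremal horizon the second bracket is $\dot A(0)\,\delta(r_h^2+kf_h)=2T\delta S$. Hence, \emph{for arbitrary couplings,}
\begin{equation}
dM=T\,dS-\Psi\,d\eps,\qquad dF=-S\,dT-\Psi\,d\eps,\qquad \Psi=\frac14\int Ar^2v^2\,d\rho .\label{law}
\end{equation}

The coefficient $\Psi$ is strictly positive unless $\vp\equiv0$. In that case the metric is (\ref{ein}) with $U=1$, and the right-hand side of Eq.~(\ref{e3}) is $-3\mu^2/2r^6$, which forces $\mu=0$. In particular, the extremal Einstein black hole, which has $\mu=-2/(3\sqrt3)$ and is the reference geometry of Ref.~\cite{kll}, is not a solution of DEGB theory.

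As in other perturbative problems \cite{rs}, the first correction to the thermodynamics does not require the corrected metric. At $\eps=0$, Eq.~(\ref{e3}) integrates to
\[
Ar^2v=-\tfrac12\mu^2\,(r_h^{-3}-r^{-3}).
\]
We write $\mu=cr_h^3$ and $z=r_h/r$, so that $A^2=\dot r^2=r^2(1-z)(1+z+cz^2)$. Then
\begin{equation}
\Psi_0(r_h)=\frac{r_h^3c^4}{16}J(c),\qquad c=1+\frac{k}{r_h^2},\qquad
J(c)=\int_0^1\frac{z^2(1-z)(1+z+z^2)^2}{1+z+cz^2}\,dz .\label{J}
\end{equation}

For the solutions that are analytic in $(q_h,a,\eps)$, the ratios $M/r_h^3$ and $S/r_h^2$ are analytic as well. We label these solutions by the radius $r_s=r_h[1+O(\eps)]$ defined through $S=\pi(r_s^2+ka)$. Equation (\ref{law}) gives
\begin{equation}
M=\frac{r_s^3+kr_s}{2}-\eps\,\Psi_0(r_s)+\eps^2r_s^3\,m(k/r_s^2,a,\eps),\qquad T=\frac{1}{2\pi r_s}\frac{\partial M}{\partial r_s},\label{M}
\end{equation}
with $m$ analytic. This expansion may be differentiated, and it is uniform up to $r_s=\infty$.

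The variation also applies to the extremal solutions with $a>1$. Their inner bracket vanishes, because it carries the factor $A=e^\xi$, whereas by (\ref{nf}) the variations grow at most like a power of $|\xi|$ times $e^{C\eps|\xi|}$. Thus $dM_e/d\eps=-\Psi$. Since $r$, $v$, and $1/h$ are uniformly bounded in the throat, dominated convergence gives $\Psi\to\Psi_0(1/\sqrt3)$. The mass $M_e$ is a smooth function of the exit point and of $\eps$, so
\begin{equation}
M_e=-\frac{1}{3\sqrt3}\left[1+\eps J(-2)+O(\eps^2)\right],\qquad J(-2)=\frac{317}{480}+\frac{9}{128}\ln3 .\label{Me}
\end{equation}

The extremal mass is continuous at $\eps=0$, although the entropy (\ref{att}) is not. The low-temperature solutions explain the difference. Let $a\neq1$ and let $\eps\to0$ with $T^\eps<1$ fixed. By (\ref{deng}), $\vp_h$ approaches $\bar\sigma(-\tau)$ and $r_h^2$ approaches $e^{\vp_h}/3$. By (\ref{g}), the variable $\chi=e^{(1-b)\bar\sigma}$ obeys $d\chi/d(\eps\xi)=(1-b)(\chi-3)$ in this limit, with $\chi(0)=1$. Using (\ref{Ttau}), we obtain
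\begin{equation}
S\to\pi\,\chi^{1/(a-1)}\left(\frac\chi3-a\right),\qquad \chi=3-2\,T^{\lambda(\lambda-\gamma)/\kappa},\label{run}
\end{equation}
as long as $\chi>0$.

At $\chi=1$ this is the extremal entropy of EGB theory. For $\lambda>\gamma$ it decreases to $S_e$ as $T\to0$. For $\lambda<\gamma$ it decreases without bound as $T^\eps$ approaches the nonzero value $(2/3)^{1/(b-1)}$, and the dilaton runs away from $\vp_e$.

\subsection{Hawking-Page phase transition}

At $\eps=0$, Eq.~(\ref{M}) reproduces the EGB expressions of Ref.~\cite{kll},
\begin{equation}
T_0(r_s)=\frac{k+3r_s^2}{4\pi r_s},\qquad F_0(r_s)=\frac{r_s(k-r_s^2)}{4}-\frac{ka(k+3r_s^2)}{4r_s}.\label{F0}
\end{equation}

We begin with $k=1$, where the reference is thermal AdS space. We take $r_0^2<\min(a,1/3)$. By (\ref{M}), the temperature has a single nondegenerate minimum on $r_s\ge r_0$, at $r_s=1/\sqrt3+O(\eps)$. Since $dF=-S\,dT$ and $S>0$, the free energy increases up to this point and then decreases to $-\infty$. It is negative at $r_0$. So $F$ has exactly two zeros if its maximum is positive, and none if its maximum is negative.

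At $\eps=0$ the maximum is $\frac{\sqrt3}{2}(\frac19-a)$. Its derivative with respect to $\eps$ is $-\Psi_0+S\,d\Psi_0/dS$. At $a=1/9$ and $r_s^2=1/3$ we have $c=4$ and $S\,d/dS=\frac23r_s\,d/dr_s$, so this derivative equals $-\frac{16}{3\sqrt3}[3J(4)+4J'(4)]$. The maximum therefore vanishes on the analytic curve
\begin{equation}
a_c(\eps)=\frac19-\frac{32}{9}\,[\,3J(4)+4J'(4)\,]\,\eps+O(\eps^2).\label{ac}
\end{equation}
The bracket is an elementary integral with a positive integrand, and the coefficient of $\eps$ is approximately $-0.96$.

For fixed $a<1/9$ the zeros of $F_0$ are simple, and Eq.~(\ref{law}) gives their temperatures:
\begin{equation}
T_\pm=T_0(r_\pm)-\frac{\eps\,\Psi_0(r_\pm)}{\pi(r_\pm^2+a)}+O(\eps^2),\qquad
r_\pm^2=\frac{1-3a\pm\sqrt{(1-a)(1-9a)}}{2}.\label{Tpm}
\end{equation}

\emph{For small $\eps$, the free energy of the spherical branch changes sign exactly twice if $\lambda/\gamma<a_c(\eps)$, and it is negative throughout if $\lambda/\gamma>a_c(\eps)$.}

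The zero at $T_+$ is the first-order HP transition. The zero at $T_-$ is the DEGB version of the transition to a small black hole found in Ref.~\cite{kll}. It does not change the dominant phase. The two branches meet at the minimum temperature and the large black hole has the greater entropy, so it has the lower free energy at every higher temperature.

The sign of the shifts in (\ref{Tpm}) is exact. Along any differentiable family of spherical black holes with $F=0$ and fixed $a$, Eq.~(\ref{law}) gives
\begin{equation}
\frac{dT}{d\eps}=-\frac{\Psi}{S}<0\label{mono}
\end{equation}
at every value of $\eps$.

We turn to $k=-1$ and to the difference $\Delta F=F-M_e$. Let $a>1$ and let $\eps$ be small. By (\ref{Ttau}) and (\ref{M}), the branch of Sec.~\ref{hyp} contains one black hole for each $T\in(0,\infty)$. As $T\to0$ its exit point tends to that of the extremal solution, so $M\to M_e$. Therefore
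\begin{equation}
\Delta F(T)=-\int_0^TS(T')\,dT' .\label{DF}
\end{equation}

On the part $\tau\ge\tau_0$ the entropy is uniformly close to $\pi(e^\sigma/3-ae^{b\sigma})$ for some $\sigma\in[0,\vp_e]$. This function decreases on that interval from $\pi(\frac13-a)<0$, so $S<0$ there. On the rest of the branch $S=\pi(r_s^2-a)$ increases with $T$ to $+\infty$. Thus $S$ changes sign once. The difference $\Delta F$ rises from zero to a single maximum and then falls to $-\infty$.

To locate its zero we put $y=\sqrt3\,r_s$. At $\eps=0$, Eqs.~(\ref{Me}) and (\ref{F0}) give
\[
12\sqrt3\,y\,\Delta F=(y-1)\left[9a(y+1)-y(y^2+y+4)\right].
\]
The zero is at $r_c=y_c/\sqrt3$, where $y_c>1$ is the unique positive root of $y^2+4y/(y+1)=9a$. Equation (\ref{law}) then gives
\begin{equation}
T_c=T_0(r_c)+\eps\,\frac{\Psi_0(1/\sqrt3)-\Psi_0(r_c)}{\pi(r_c^2-a)}+O(\eps^2).\label{Tc}
\end{equation}
For example, $\lambda/\gamma=4/3$ gives $y_c=3$ and $T_0(r_c)=2/(\sqrt3\,\pi)$.

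\emph{For $\lambda>\gamma$ and small $\eps$, there is exactly one HP transition between the extremal solution and the hyperbolic branch. The extremal solution has the lower free energy for all $0<T<T_c$, and the black hole for all $T>T_c$. For $\lambda\le\gamma$ there is no extremal reference of bounded curvature, and hence no such transition.}

The transition is of first order, with latent heat $T_cS(T_c)>0$. The black hole at $T_c$ has positive entropy, so the crossing remains if solutions with $S<0$ are discarded, as they are in Ref.~\cite{kll}.

The threshold does not rely on weak coupling. At any $\eps$, consider a branch with positive specific heat whose mass and entropy tend to those of an extremal black hole as $T\to0$. Then Eq.~(\ref{DF}) holds, and $S$ increases from the exact value $S_e$ of Eq.~(\ref{att}). If $\lambda<\gamma$, then $S_e>0$ and $\Delta F<0$ at all temperatures. If $\lambda=\gamma$, there is no extremal horizon. If $\lambda>\gamma$, then $S_e<0$, so $\Delta F$ is positive at low temperature and strictly concave.

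\emph{At every coupling, such a branch can have an HP transition only if $\lambda>\gamma$. In that case it has exactly one, provided that it extends to arbitrarily high temperature and its entropy becomes positive.}

The two hyperbolic crossings reported for DEGB theory in Ref.~\cite{kll} have $\lambda/\gamma=2/3$ and $4/3$. The second lies on the allowed side of this threshold. The first cannot represent a transition between a locally stable branch and its extremal limit.

\section{SUMMARY AND DISCUSSION}\label{sec4}

We have analyzed the HP transitions of DEGB theory using reference geometries that solve its field equations.

First, for arbitrary couplings, we have found a counterterm that renders the Euclidean action finite, the first law (\ref{law}) including the coupling dependence, and the extremal entropy (\ref{att}). They imply that the spherical transition temperatures decrease as $\eps$ grows. They also imply that a locally stable hyperbolic branch can have a transition from its extremal limit only when $\lambda>\gamma$.

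Second, for every $\lambda/\gamma$ and small $\eps$, we have proved the existence of the hairy black holes. The spherical free energy has two zeros below the curve (\ref{ac}) and none above it. A hyperbolic extremal black hole of bounded curvature exists precisely for $\lambda>\gamma$, and it gives the single transition (\ref{Tc}).

The spherical results reduce to those of EGB theory as $\eps\to0$, but the hyperbolic threshold does not. The reference geometry has an infinite throat, along which an arbitrarily small force displaces the dilaton by a finite amount. Equation (\ref{run}) describes this displacement and shows that the limits $\eps\to0$ and $T\to0$ do not commute.

The results have several limitations. We have not estimated $\eps_0$, so the existence statements need not cover the couplings of the earlier numerical examples. We have considered static solutions with the symmetry of $\Sigma_k$, and have not excluded disconnected branches or zero-temperature geometries without an AdS$_2$ throat. The analysis is classical, and the extremal action has no entropy term, as in Refs.~\cite{hhr,kll}.

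The extremal solution is a smooth, complete Euclidean geometry. Its dilaton approaches $\vp_e$ as $A^\nu$ with $\nu=\eps(1-b)+O(\eps^2)$, however, so it does not extend smoothly through the Lorentzian horizon. Such behavior is common for extremal AdS black holes \cite{hks}. The dynamical stability of this solution and the end point of the branch with $\lambda<\gamma$ remain open.

\begin{thebibliography}{99}
\bibitem{jm} T.~Jacobson and R.~C.~Myers, Phys.\ Rev.\ Lett.\ {\bf 70}, 3684 (1993).
\bibitem{wald} R.~M.~Wald, Phys.\ Rev.\ D {\bf 48}, R3427 (1993).
\bibitem{gh} G.~W.~Gibbons and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 15}, 2752 (1977).
\bibitem{hp} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ {\bf 87}, 577 (1983).
\bibitem{hhr} S.~W.~Hawking, G.~T.~Horowitz, and S.~F.~Ross, Phys.\ Rev.\ D {\bf 51}, 4302 (1995).
\bibitem{vanzo} L.~Vanzo, Phys.\ Rev.\ D {\bf 56}, 6475 (1997).
\bibitem{birm} D.~Birmingham, Class.\ Quantum Grav.\ {\bf 16}, 1197 (1999).
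\bibitem{kll} S.~Khimphun, B.-H.~Lee, and W.~Lee, Phys.\ Rev.\ D {\bf 94}, 104067 (2016) [arXiv:1605.07377].
\bibitem{lk} M.~Li\v{s}ka and D.~Kubiz\v{n}\'ak, arXiv:2611.12698.
\bibitem{got} Z.~K.~Guo, N.~Ohta, and T.~Torii, Prog.\ Theor.\ Phys.\ {\bf 121}, 253 (2009) [arXiv:0811.3068].
\bibitem{ot} N.~Ohta and T.~Torii, Prog.\ Theor.\ Phys.\ {\bf 121}, 959 (2009) [arXiv:0902.4072].
\bibitem{herdeiro} C.~Herdeiro, H.~Huang, J.~Kunz, M.-Y.~Lai, E.~Radu, and D.-C.~Zou, Phys.\ Rev.\ D {\bf 113}, 124046 (2026) [arXiv:2603.24164].
\bibitem{zou} D.-C.~Zou, X.~Yang, M.-Y.~Lai, H.~Huang, and Y.~S.~Myung, Phys.\ Lett.\ B {\bf 878}, 140573 (2026) [arXiv:2604.20153].
\bibitem{ms} S.~Mignemi and N.~R.~Stewart, Phys.\ Rev.\ D {\bf 47}, 5259 (1993).
\bibitem{jb} F.-L.~Juli\'e and E.~Berti, Phys.\ Rev.\ D {\bf 100}, 104061 (2019).
\bibitem{cgo} C.-M.~Chen, D.~V.~Gal'tsov, and D.~G.~Orlov, Phys.\ Rev.\ D {\bf 75}, 084030 (2007) [hep-th/0701004].
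\bibitem{abd} D.~Astefanesei, N.~Banerjee, and S.~Dutta, J.\ High Energy Phys.\ 11 (2008) 070 [arXiv:0806.1334].
\bibitem{sen} A.~Sen, J.\ High Energy Phys.\ 09 (2005) 038.
\bibitem{cl} E.~A.~Coddington and N.~Levinson, {\em Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap.~13.
\bibitem{fen} N.~Fenichel, J.\ Differential Equations {\bf 31}, 53 (1979).
\bibitem{jones} C.~K.~R.~T.~Jones, in {\em Dynamical Systems}, Lecture Notes in Mathematics Vol.~1609 (Springer, Berlin, 1995), p.~44.
\bibitem{deng} B.~Deng, SIAM J.\ Math.\ Anal.\ {\bf 21}, 693 (1990).
\bibitem{sch} S.~Schecter, J.\ Differential Equations {\bf 245}, 392 (2008).
\bibitem{myers} R.~C.~Myers, Phys.\ Rev.\ D {\bf 36}, 392 (1987).
\bibitem{bk} V.~Balasubramanian and P.~Kraus, Commun.\ Math.\ Phys.\ {\bf 208}, 413 (1999).
\bibitem{rs} H.~S.~Reall and J.~E.~Santos, J.\ High Energy Phys.\ 04 (2019) 021.
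\bibitem{hks} G.~T.~Horowitz, M.~Kolanowski, and J.~E.~Santos, J.\ High Energy Phys.\ 01 (2023) 162.
\end{thebibliography}

\end{document}
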